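# KMS states of finite higher-rank graphs for Hölder dynamics: spatial realisations, factor types, and undecidability of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the KMS states of the Toeplitz algebra of an arbitrary finite $k$-graph for every dynamics given by a Hölder cocycle, and more generally by a cocycle satisfying Bowen's condition. Every extremal state is an integral of vector states over semi-infinite paths. For Hölder cocycles we identify the factor it generates. We also prove that uniqueness of the critical KMS state is algorithmically undecidable, already in the setting of an Huef, Kang and Raeburn. The same holds for aperiodicity of one-vertex $2$-graphs and for simplicity of their $C^*$-algebras.

## 1. Introduction

Let $\Lambda$ be a finite coordinatewise irreducible $k$-graph without sources, with vertex matrices $A_i$. Let $\mathbf r\in(0,\infty)^k$ satisfy $r_i=\ln\rho(A_i)$ for $i$ in a nonempty proper subset $K$ of the colours, and $r_j>\ln\rho(A_j)$ for the others. An Huef, Kang and Raeburn [1, Theorem 5.1] construct a KMS$_1$ state of the Toeplitz algebra for the dynamics
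$$\alpha^{\mathbf r}_t(t_\lambda)=e^{it\,\mathbf r\cdot d(\lambda)}t_\lambda .$$
They apply the gauge expectation $\Phi^\gamma$ and then integrate vector states over semi-infinite paths. They prove uniqueness when the $r_i$ are rationally independent.

**The best previous results** known to us are the following.

* Christensen [3] classified all KMS states of the Toeplitz algebra of every finite $k$-graph for the dynamics $\alpha^{\mathbf r}$, $\mathbf r\in\mathbb R^k$. This builds on [2] and [4].
* Farsi, Gillaspy, Larsen and Packer [5] classified the KMS states for dynamics given by a functor $\Lambda\to[0,\infty)$, on the Cuntz–Krieger algebra of a strongly connected graph.
* Farsi, Huang, Kumjian and Packer [6] treated Hölder and Bowen cocycles on the infinite-path space. Under an exactness hypothesis they obtained a unique eigenmeasure, and from it KMS states.
* Laca, Larsen, Neshveyev, Sims and Webster [7] found the factor types for strongly connected graphs and the preferred dynamics. For $k=1$ see also [8, 9].
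* Uniqueness is governed by periodicity [2, 3]. Davidson and Yang [10] gave a test for each *given* period of a one-vertex $2$-graph. They asked [10, §3] whether some combinatorial condition on the defining permutation is equivalent to periodicity.

**What is new.**

* Theorem A classifies and spatially realises all KMS states for all Bowen cocycles and all finite $k$-graphs. Sources, sinks and any number of components are allowed. The dynamics in [3, 5] form finite-dimensional families governed by matrices. Ours can form an infinite-dimensional family even modulo coboundaries.
* Theorem B identifies the factors of all extremal states for Hölder cocycles. The states of [1, Theorem 5.1] are already outside the scope of [7].
* Theorem C shows that no checkable necessary and sufficient condition can replace rational independence in [1, Theorem 5.1(d)]. It also shows that no condition of the kind Davidson and Yang asked for can be checked by an algorithm.

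The decomposition by colours and components follows [3]. We pass from measures to states by Neshveyev's theorem [11]. We adapt the Gibbs-measure and Livšic arguments found in [12]. The obstacle to using them is that the individual shifts of a $k$-graph need not be expansive; Lemmas 2 and 3 overcome this.

## 2. Statements

Throughout, $\Lambda$ is a $k$-graph with every $\Lambda^n$ finite. Let
$$W=\bigcup_{n\in(\mathbb N\cup\{\infty\})^k}\Lambda^n$$
be its compact path space, with partially defined shifts $\sigma^n$. Write $x\equiv_N y$ if
$$x\big(0,d(x)\wedge(N,\dots,N)\big)=y\big(0,d(y)\wedge(N,\dots,N)\big).$$
The $\equiv_N$-classes form finite clopen partitions that generate the topology.

The Toeplitz algebra $\mathcal T=\mathcal TC^*(\Lambda)$ is the $C^*$-algebra of the étale groupoid
$$G=\{(\lambda x,\ d(\lambda)-d(\xi),\ \xi x):\ x\in W,\ \lambda,\xi\in\Lambda r(x)\};$$
see [1, Appendix B] and [3, §2]. The gauge action is $\gamma_z(f)(y,n,x)=z^nf(y,n,x)$. The path representation on $\ell^2(W)$ is
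$$\pi(f)\delta_x=\sum_{(y,n,x)\in G}f(y,n,x)\,\delta_y ,$$
so that $\pi(t_\lambda)\delta_x=\delta_{\lambda x}$ when $s(\lambda)=r(x)$.

### Dynamics

A continuous cocycle $c:G\to\mathbb R$ defines the dynamics $\alpha^c_t(f)=e^{itc}f$. Put $c(\lambda,x)=c(\lambda x,d(\lambda),x)$. Then
$$c(\lambda\xi,x)=c(\lambda,\xi x)+c(\xi,x).\tag{1}$$
Define
$$\omega(N)=\sup\{|c(\lambda,x)-c(\lambda,y)|:\ x\equiv_Ny,\ \lambda\in\Lambda r(x)\},$$
and let $\operatorname{var}(N)$ be the same supremum taken over edges $\lambda$ only. We call $c$

* *Hölder* if $\operatorname{var}(N)$ decays exponentially;
* *Walters* if $\omega(N)\to0$;
* *Bowen* if $\omega(N)<\infty$ for some $N$.

By Lemma 2 each condition implies the next. Every functor $\psi:\Lambda\to\mathbb R$ gives a cocycle $c(\lambda,x)=\psi(\lambda)$ with $\omega=0$. The functor $\mathbf r\cdot d$ gives $\alpha^{\mathbf r}$.

For $\beta\ne0$, the KMS$_\beta$ states of $\alpha^c$ are the KMS$_1$ states of $\alpha^{\beta c}$. So from now on **"KMS" means KMS$_1$**. No sign condition is imposed on $c$.

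### Cells

For $K\subset\{1,\dots,k\}$ let $J$ be its complement, and put $\Lambda_K=d^{-1}(\mathbb N^K)$ and $u=\sum_{i\in K}e_i$. A *$K$-component* is a class $C$ of the equivalence relation $v\Lambda_Kw\neq\emptyset\ne w\Lambda_Kv$ on $\Lambda^0$.

For $a=(K,C)$, let $X_a$ be the set of paths with degree $\infty$ on $K$, degree $0$ on $J$, and all vertices in $C$. We call $a$ a *cell* if $X_a\neq\emptyset$. For $K=\emptyset$ this means $C=X_a=\{v\}$. Put
$$\begin{aligned}
\Gamma_a&=C\Lambda_KC,\\
O_a&=\{\lambda x:\ x\in X_a,\ \lambda\in\Lambda r(x)\},\\
Y_a&=\overline{O_a},\\
Y_a'&=\{y\in Y_a:\ d(y)_J=0,\ r(y)\notin C\},\\
P_a&=\{m-n:\ m,n\in\mathbb N^K,\ \sigma^m=\sigma^n\text{ on }X_a\}.
\end{aligned}$$
Paths in $O_a$ are infinite exactly in the directions in $K$. The group $P_a$ is the periodicity group $\operatorname{Per}\Gamma_a$ of [2].

For compact $Z\subset W$ define the Ruelle operators
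$$L_Z^nf(x)=\sum_{\lambda\in\Lambda^nr(x),\ \lambda x\in Z}e^{-c(\lambda,x)}f(\lambda x)\qquad(x\in Z).$$
We use them for $Z=W,Y_a$ with $n\in\mathbb N^k$, and for $Z=X_a,Y_a'$ with $n\in\mathbb N^K$. By (1) and Lemma 1, in these cases $n\mapsto L^n_Z$ is a semigroup of positive operators on $C(Z)$. Let $\rho(Z,n)$ be the spectral radius of $L^n_Z$, with $\rho(\emptyset,n)=0$.

The cell $a$ is **admissible** if

* **(A1)** $\rho(X_a,e_i)=1$ for all $i\in K$;
* **(A2)** $\rho(Y_a',u)<1$;
* **(A3)** $\rho(Y_a,e_j)<1$ for all $j\in J$.

A Borel measure $\mu$ on $Z\in\{W,O_a,X_a\}$ is *conformal* if
$$\mu(\lambda E)=\int_Ee^{-c(\lambda,x)}\,d\mu(x)\tag{2}$$
for all $\lambda\in\Lambda$ and all Borel $E\subset\{x\in Z:r(x)=s(\lambda)\}$ with $\lambda E\subset Z$. For $Z=W$ this is quasi-invariance with Radon–Nikodym cocycle $e^{-c}$.

**Theorem A.** *Let $\Lambda$ be any finite $k$-graph and let $c$ be a Bowen cocycle.*

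1. *The set $O_a$ carries a conformal probability measure if and only if $a$ is admissible. This measure $\mu_a$ is then unique.*

2. *For admissible $a$ and $z\in\mathbb T^k$, the state*
$$\varphi_{a,\chi}(b)=\int_{O_a}\big\langle\pi(\gamma_z(b))\delta_x,\delta_x\big\rangle\,d\mu_a(x)\qquad(b\in\mathcal T)\tag{3}$$
*depends on $z$ only through the character $\chi:p\mapsto z^p$ of $P_a$. The map $m\mapsto\int\varphi_{a,\chi}\,dm(a,\chi)$ is an affine homeomorphism*
$$\operatorname{Prob}\Big(\bigsqcup_{a\text{ admissible}}\widehat{P_a}\Big)\ \longrightarrow\ \{\text{KMS states of }(\mathcal T,\alpha^c)\}.$$
*In particular, the $\varphi_{a,\chi}$ are exactly the extremal KMS states. There is a unique KMS state if and only if there is exactly one admissible cell and it has $P_a=0$.*

3. *We have $\varphi_{a,\chi}\circ\Phi^\gamma=\varphi_{a,\chi}$ if and only if $P_a=0$. The state $\varphi_{a,\chi}$ vanishes on the ideal generated by $\{t_v-\sum_{e\in v\Lambda^{e_i}}t_et_e^*:v\in\Lambda^0\}$ if and only if $i\in K$.*

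For a functor $\psi$, admissibility is a matrix condition. Put $B_i(v,w)=\sum_{e\in v\Lambda^{e_i}w}e^{-\psi(e)}$. The values $L_Z^n1(x)$ are column sums, so the radii in (A1)–(A3) are those of

* $B_i$ restricted to $C$;
* $\prod_{i\in K}B_i$ restricted to $\{v\notin C:v\Lambda_KC\ne\emptyset\}$;
* $B_j$ restricted to $\{v:v\Lambda C\neq\emptyset\}$.

For $\psi=\mathbf r\cdot d$, Theorem A is a form of Christensen's classification.

**Corollary.** *Let $\Lambda$ be coordinatewise irreducible without sources, and let $c$ be Bowen. Put $\rho_i=\rho(W,e_i)$, suppose $\max_i\rho_i=1$, and let $K=\{i:\rho_i=1\}$. Then $a=(K,\Lambda^0)$ is the only admissible cell. Hence the KMS simplex is $\operatorname{Prob}(\widehat{\operatorname{Per}\Lambda_K})$.*

For $\alpha^{\mathbf r}$ we have $\rho_i=e^{-r_i}\rho(A_i)$, and the state of [1, Theorem 5.1] is $\varphi_{a,1}\circ\Phi^\gamma$.

Now suppose $K\neq\emptyset$. Each cycle $\eta\in\Gamma_a$ with $d(\eta)\ge u$ gives a path $\eta^\infty\in X_a$ and a number $\ell(\eta)=c(\eta,\eta^\infty)$. Let $H_a$ be the closed subgroup of $\mathbb R$ generated by these numbers.

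**Theorem B.** *Let $c$ be Walters, for example Hölder. Let $a$ be admissible, and let $M$ be the factor generated by the GNS representation of $\varphi_{a,\chi}$.*

* *If $X_a$ is finite, then $M\cong B(\ell^2(O_a))$.*
* *If $X_a$ is infinite, then $H_a\neq0$ and $M$ is injective. It has type $\mathrm{III}_{e^{-t}}$ if $H_a=t\mathbb Z$ with $t>0$, and type $\mathrm{III}_1$ if $H_a=\mathbb R$.*

*In particular, types $\mathrm{II}$ and $\mathrm{III}_0$ never occur.*

In the setting of [1], the type is therefore determined by the numbers $\mathbf r\cdot d(\eta)$ for cycles $\eta\in\Lambda_K$. It does not depend on the noncritical $r_j$.

**Theorem C.** *There is no algorithm for either of the following problems.*

1. *Given a finite one-vertex $2$-graph, decide whether it is aperiodic, or equivalently whether its $C^*$-algebra is simple.*
2. *Given a one-vertex $3$-graph with $n$, $n$ and $2$ edges of the three colours ($n\geq2$), decide whether $(\mathcal T,\alpha^{\mathbf r})$ has a unique KMS$_1$ state for $\mathbf r=(\ln n,\ln n,\ln3)$.*

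*Moreover, no computable function of the number of edges bounds the least period of a periodic one-vertex $2$-graph.*

The systems in part 2 satisfy the standing hypotheses of [1, Theorem 5.1], with $K=\{1,2\}$.

## 3. Cells and distortion

When a cell $a$ is fixed we drop the subscript. For $\lambda\in\Gamma$ and $n\in\mathbb N^k$ put
$$[\lambda]=\{x\in X:x(0,d(\lambda))=\lambda\},\qquad O_n=\Lambda^nX,\qquad O^0=\bigcup_{N\geq0}O_{Nu}.$$

**Lemma 1.**

1. *$X$ is compact and closed under shifts. For $x\in X$ and $\lambda\in\Lambda_Kr(x)$, we have $\lambda x\in X$ if and only if $\lambda\in\Gamma$. For $v\in C$ and $n\in\mathbb N^K$, the sets $[v]$ and $\Gamma^nv$ are nonempty. Every orbit of $G|_X$ is dense in $X$.*
2. *The sets $O_a$ form a finite partition of $W$ into invariant Borel sets.*
3. *$Y$ is invariant, $O\cap Y'=O^0\setminus X$, and $\Lambda_KY'\subset Y'$.*

*Proof.* (1) The first sentence is clear. A path in $\Lambda_K$ with both ends in $C$ has all its vertices in $C$, which gives the second. Since $v\Gamma w\ne\emptyset$ for all $v,w\in C$, each $[\lambda]$ contains a path $\lambda\zeta x$ for any given $x\in X$. This proves $[v]\ne\emptyset$ and the density of orbits. If $\xi\in\Gamma^n$ and $\zeta\in s(\xi)\Gamma v$, then a terminal segment of $\xi\zeta$ lies in $\Gamma^nv$.

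(2) Given $y\in W$, let $K=\{i:d(y)_i=\infty\}$ and $m=d(y)_J$. The sequence of vertices $y(m+Nu)$ cannot return to a $K$-component it has left, so it eventually stays in one component $C$. Then $\sigma^{m+Nu}y\in X_{(K,C)}$ for large $N$. The pair $(K,C)$ is unchanged by shifting $y$ or prefixing a path, and it equals $a$ on $X_a$. Finally, each $O_a$ is a countable union of compact sets.

(3) In an étale groupoid the closure of an invariant set is invariant. We have $O^0=\{y\in O:d(y)_J=0\}$, so (1) gives $O\cap Y'=O^0\setminus X$. Since $Y'$ is clopen in $Y$, each $y\in Y'$ is a limit of points of $O^0$. Hence $r(y)\Lambda_KC\neq\emptyset$. If some $\lambda\in\Lambda_Kr(y)$ had range in $C$, then $r(y)$ would lie in $C$. So $\lambda y\in Y'$. ∎

Summing variations edge by edge along a long thin rectangle gives a bound that grows with its length. The next lemma avoids this by refactorising.

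**Lemma 2.** *If $\sum_N\operatorname{var}(N)<\infty$, then $c$ is Walters. More precisely, with $q=|\Lambda^0|$,*
$$\omega(N+q)\le4k\sum_{i\ge N}\operatorname{var}(i).$$

*Proof.* Put $V=k\sum_{i\geq N}\operatorname{var}(i)$ and let $x\equiv_{N+q}y$. In this proof let $K=\{i:d(x)_i\ge N+q\}$ and $u=\sum_{i\in K}e_i$. If $K=\emptyset$ then $x=y$, so assume $K\ne\emptyset$.

Write $x=\tau x'$ and $y=\tau y'$ with $d(\tau)=qu$. Then $x'$ and $y'$ share an initial segment that has degree $N$ in each direction in $K$ and exhausts both paths in the other directions. Hence $\zeta x'\equiv_{N+l}\zeta y'$ whenever $d(\zeta)\ge lu$.

Put $\Delta(\zeta)=c(\zeta,x')-c(\zeta,y')$, and let $|\xi|=\sum_id(\xi)_i$. Factorising $\xi$ into edges and using (1) gives
$$|\Delta(\xi\zeta)-\Delta(\zeta)|\le|\xi|\operatorname{var}(N+l)\qquad\text{if }d(\zeta)\ge lu.\tag{4}$$
Applying (4) to successive pieces of degree $u$ gives, for every $\zeta$,
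$$|\Delta(\xi\zeta)-\Delta(\zeta)|\le V\qquad\text{if }d(\xi)\in\mathbb Nu.\tag{5}$$

Let $\lambda\in\Lambda r(x)$, and factorise $\lambda\tau=\tau'\lambda'$ with $d(\tau')=qu$. By (1) and (5),
$$|c(\lambda,x)-c(\lambda,y)|=|\Delta(\lambda\tau)-\Delta(\tau)|\le|\Delta(\lambda')|+2V.$$
Two of the $q+1$ vertices $\tau'(iu)$ coincide. By repeating the cycle between them, we find for every $l$ a path $\xi\in\Lambda^{lu}r(\lambda')$. Factorise $\xi\lambda'=\lambda''\xi'$ with $d(\xi')=lu$. By (5), (4) and (5) again,
$$|\Delta(\lambda')|\le V+|\Delta(\lambda''\xi')|\le V+|\lambda|\operatorname{var}(N+l)+|\Delta(\xi')|\le 2V+|\lambda|\operatorname{var}(N+l).$$
Let $l\to\infty$. ∎

From now on $c$ is Bowen.

**Lemma 3.** *For each cell there is a constant $M_0$ such that*
$$|c(\lambda,x)-c(\lambda,y)|\le M_0\qquad(\lambda\in\Gamma,\ x,y\in[s(\lambda)]).$$
*If every $\Lambda^nv$ is nonempty, such a bound also holds for all $\lambda\in\Lambda$ and all $x,y\in W$ with range $s(\lambda)$.*

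*Proof.* Fix $N$ with $\omega(N)<\infty$. Choose $\xi\in\Gamma^{Nu}r(\lambda)$, and write $\xi\lambda=\lambda'\xi'$ with $d(\xi')=Nu$. By (1),
$$c(\lambda,x)=c(\lambda',\xi'x)+c(\xi',x)-c(\xi,\lambda x).$$
The last two terms are uniformly bounded, because $\Lambda^{Nu}$ is finite and $W$ is compact. Since $\xi'x\equiv_N\xi'y$, the first term changes by at most $\omega(N)$ when $x$ is replaced by $y$. For the last assertion, use the same argument with $u=(1,\dots,1)$ and $\xi\in\Lambda$. ∎

## 4. Conformal measures

**Lemma 4.** *Let $\nu$ be a nonzero finite conformal measure on $X$.*

1. *$\nu$ has full support. There is $D\geq1$ such that for all $\lambda\in\Gamma$, $x\in[s(\lambda)]$ and Borel $E\subset[s(\lambda)]$,*
$$D^{-1}e^{-c(\lambda,x)}\le\nu[\lambda]\le De^{-c(\lambda,x)},\qquad\nu(\lambda E)\ge D^{-1}\nu[\lambda]\,\nu(E).\tag{6}$$
2. *If $\nu(A)>0$, $v\in C$ and $\varepsilon>0$, then there is $\lambda\in\Gamma v$ with $\nu\{x\in[v]:\lambda x\notin A\}<\varepsilon$.*

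*Proof.* (1) Some $[w]$ with $w\in C$ has positive measure, and every $[\lambda]$ contains a set $\lambda\zeta[w]$. So $\nu$ has full support. By (2) and Lemma 3, $\nu(\lambda E)$ is within a factor $e^{M_0}$ of $e^{-c(\lambda,x)}\nu(E)$. Since $\min_{v\in C}\nu[v]>0$, this gives (6).

(2) Fix $\zeta_w\in w\Gamma v$ for each $w\in C$. The partitions $\{[\lambda]:\lambda\in\Gamma^{Nu}\}$ increase to the Borel $\sigma$-algebra. By martingale convergence, for each $\varepsilon'>0$ there is $\lambda_0$ with $\nu([\lambda_0]\setminus A)<\varepsilon'\nu[\lambda_0]$.

Put $\zeta=\zeta_{s(\lambda_0)}$, $\lambda=\lambda_0\zeta$ and $E=\{x\in[v]:\lambda x\notin A\}$. By (6),
$$\varepsilon'\nu[\lambda_0]>\nu(\lambda_0\zeta E)\ge D^{-2}\nu[\lambda_0]\,\nu[\zeta]\,\nu(E).$$
It suffices to take $\varepsilon'=\varepsilon D^{-2}\min_w\nu[\zeta_w]$. ∎

**Proposition 5.** *$X$ carries a conformal probability measure $\nu$ if and only if (A1) holds. This measure is unique, and*
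$$\{p\in\mathbb Z^k:(x,p,x)\in G\}=P\qquad\text{for $\nu$-a.e. }x.$$

*Proof.* The case $K=\emptyset$ is trivial, so assume $K\neq\emptyset$.

*Existence.* Put $L_i=L_X^{e_i}$ for $i\in K$. A finite measure $\nu$ is conformal exactly when $L_i^*\nu=\nu$ for all $i\in K$.

By Lemma 1, $L_i1>0$. Hence $\nu\mapsto L_i^*\nu/\nu(L_i1)$ is a continuous self-map of $\operatorname{Prob}(X)$. Since the $L_i$ commute, it preserves every compact convex set $\{\nu:L_{i'}^*\nu=t\nu\}$. Applying the Schauder–Tychonoff theorem once for each $i\in K$, we obtain a probability measure $\nu$ and numbers $t_i>0$ with $L_i^*\nu=t_i\nu$ for all $i\in K$.

We claim that any such $\nu$ has $t_i=\rho(X,e_i)$. It is conformal for the Bowen cocycle $c(y,n,x)+\sum_{i\in K}n_i\ln t_i$. Write $t^n=\prod_it_i^{n_i}$. Then (6) for this cocycle gives
$$t^{-n}L_X^n1\le D\sum_{\lambda\in\Gamma^n}\nu[\lambda]=D,\qquad\text{while}\qquad\int t^{-n}L^n_X1\,d\nu=1 .$$
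Hence $t^n\le\|L_X^n\|\le Dt^n$ for all $n\in\mathbb N^K$, which proves the claim. Both directions of the existence statement follow.

*Uniqueness.* Let $\nu$ and $\nu'$ be conformal probability measures. By (6), every nonzero finite conformal measure dominates a positive multiple of $\nu$ on cylinders, and hence on Borel sets. Let $t$ be maximal with $\nu'\ge t\nu$. The conformal measure $\nu'-t\nu$ must then be zero, so $\nu'=\nu$.

*Isotropy.* For $m,n\in\mathbb N^K$ let $A=\{x\in X:\sigma^mx=\sigma^nx\}$. This set is closed, and $\lambda x\in A$ implies $x\in A$. If $\nu(A)>0$, then Lemma 4(2) gives $\nu([v]\setminus A)=0$ for every $v\in C$. Since $\nu$ has full support, $A=X$. So each of these countably many sets is null or equal to $X$, and the assertion follows. ∎

**Proof of Theorem A(1).** By (2), a conformal measure on $O$ is determined by its restriction to $X$. By Proposition 5, a conformal probability measure on $O$ is therefore unique, and its existence forces (A1). So assume (A1), and let $\nu$ be as in Proposition 5.

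*Extension to $O$.* For $n\in\mathbb N^k$ define a finite measure $\nu_n$ on $O_n$ by
$$\nu_n(\lambda E)=\int_Ee^{-c(\lambda,x)}\,d\nu(x)\qquad(\lambda\in\Lambda^nC,\ E\subset[s(\lambda)]).$$
If $n'-n\in\mathbb N^K$, then $O_n\subset O_{n'}$, and $\nu_{n'}$ extends $\nu_n$ by (1) and conformality of $\nu$. If $n_J\ne n'_J$, then $O_n\cap O_{n'}=\emptyset$. So the $\nu_n$ glue to a $\sigma$-finite measure $\bar\nu$ on $O$, which is conformal by (1).

It remains to prove that $\bar\nu(O)<\infty$ if and only if (A2) and (A3) hold. In that case $\mu_a=\bar\nu/\bar\nu(O)$.

*Sufficiency.* The set $B=O_u\setminus X$ lies in $Y'$ and has finite measure. We have
$$O_{(N+1)u}\setminus O_{Nu}=\Lambda^{Nu}B,\qquad O=\bigsqcup_{m\in\mathbb N^J}\Lambda^mO^0 .$$
By (2), $\bar\nu(\Lambda^nE)=\int_EL_W^n1\,d\bar\nu$ for Borel $E\subset O$. Using Lemma 1(3), we get
$$\bar\nu(O^0)\le1+\bar\nu(B)\sum_{N\ge0}\|L_{Y'}^{Nu}\|,\qquad
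\bar\nu(O)\le\bar\nu(O^0)\prod_{j\in J}\sum_{N\ge0}\|L_Y^{Ne_j}\|.$$
Both bounds are finite under (A2) and (A3).

*Necessity.* Suppose $\bar\nu(O)<\infty$. An open set that meets $Y$ also meets $O$, so it contains a set $\lambda E$ with $E$ nonempty and open in $X$. It therefore has positive measure.

Fix $N_0\ge1$ with $\omega(N_0)<\infty$. Let $\delta>0$ be the least measure of the finitely many $\equiv_{N_0}$-classes that meet $Y$. For $y\in Y$ let $U_y=\{x\in O:x\equiv_{N_0}y\}$. Then $L^n_W1(y)\le e^{\omega(N_0)}L_W^n1(x)$ for all $x\in U_y$. Integrating over $U_y$ gives
$$L_W^n1(y)\le e^{\omega(N_0)}\delta^{-1}\,\bar\nu(\Lambda^nU_y).\tag{7}$$
Moreover,
$$\begin{aligned}
\Lambda^{Ne_j}U_y&\subset\{x\in O:d(x)_j\ge N\}&&(j\in J,\ y\in Y),\\
\Lambda^{Nu}U_y&\subset O^0\setminus O_{Nu}&&(y\in Y').
\end{aligned}$$
The second inclusion holds because $U_y\subset O^0\setminus X$ for $y\in Y'$. The right-hand sides do not depend on $y$, and they decrease to $\emptyset$ as $N\to\infty$. By (7), $\|L_Y^{Ne_j}\|\to0$ and $\|L_{Y'}^{Nu}\|\to0$. An operator with a power of norm less than $1$ has spectral radius less than $1$, so (A2) and (A3) hold. ∎

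**Remark.** Continuity of $c$ alone is not enough. Bramson and Kalikow [13] constructed a continuous, strictly positive $g$-function on $\{0,1\}^{\mathbb N}$ with two $g$-measures. Extend $-\ln g$ continuously to all nonempty paths in the graph with one vertex and two loops. For the resulting cocycle, both measures are conformal and are carried by the same cell.

## 5. The KMS states

We use Neshveyev's theorem [11, Theorem 1.3] at $\beta=1$. It states that the KMS states of $(C^*(G),\alpha^c)$ correspond bijectively to pairs $(\mu,\{\phi_x\})$ such that

* $\mu$ is a conformal probability measure on $W$;
* $\{\phi_x\}$ is a $\mu$-measurable field of states on the isotropy algebras $C^*(G^x_x)$, taken modulo null sets;
* $\phi_x(U_g)=\phi_{y}(U_{hgh^{-1}})$ for a.e. $x$, all $g\in G_x^x$ and all $h=(y,n,x)\in G$.

Here the $U_g$ are the canonical unitaries. The corresponding state is
$$f\mapsto\int\sum_{g\in G^x_x}f(g)\,\phi_x(U_g)\,d\mu(x).$$

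**Proof of Theorem A(2).** The restriction of a conformal measure to an invariant Borel set is conformal. By Lemma 1(2) and Theorem A(1), the conformal probability measures are therefore exactly the convex combinations $\sum_at_a\mu_a$ over admissible cells. Uniqueness also shows that each $\mu_a$ is ergodic.

Conjugation in $G$ preserves the $\mathbb Z^k$-coordinate of isotropy elements. So by Proposition 5, the isotropy group is $P_a$ at $\mu_a$-a.e. point. The invariance condition says that, for each $p\in P_a$, the function $x\mapsto\phi_x(U_{(x,p,x)})$ is constant along almost every orbit. By ergodicity, $\phi_x$ is a.e. on $O_a$ a single state of $C^*(P_a)=C(\widehat{P_a})$. Conversely, every such constant field is allowed.

Thus Neshveyev's pairs correspond bijectively to probability measures $m$ on $\bigsqcup_a\widehat{P_a}$. The state attached to $m$ is the $m$-integral of the states
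$$f\mapsto\int\sum_{p\in P_a}\chi(p)f(x,p,x)\,d\mu_a(x)\qquad(f\in C_c(G)).\tag{8}$$
We have
$$\langle\pi(\gamma_zf)\delta_x,\delta_x\rangle=\sum_{(x,p,x)\in G}z^pf(x,p,x),$$
so (8) equals (3). The expression (8) is a trigonometric polynomial in $\chi$. Hence our affine bijection is weak\* continuous, and by compactness it is a homeomorphism. ∎

**Proof of Theorem A(3).** By (3), the state $\varphi_{a,\chi}\circ\Phi^\gamma$ corresponds to Haar measure on $\widehat{P_a}$. This is a point mass exactly when $P_a=0$.

The element $t_v-\sum_{e\in v\Lambda^{e_i}}t_et_e^*$ is gauge invariant. Its image under $\pi$ is the projection onto the span of $\{\delta_x:r(x)=v,\ d(x)_i=0\}$. If $i\in K$, these projections vanish on the reducing subspace $\ell^2(O_a)$, so (3) vanishes on the ideal they generate. If $i\notin K$ and $v\in C$, the value of the state on this element is at least $\mu_a[v]>0$. ∎

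**Proof of the Corollary.** The cells are $(K',\Lambda^0)$ for $K'\neq\emptyset$, and $(\emptyset,\{v\})$ for $v\in\Lambda^0$. Every cell has $Y'=\emptyset$ and $r(Y)=\Lambda^0$. If $K'\ne\emptyset$, then also $r(X)=\Lambda^0$ and $L^n_X1=L^n_W1|_X$ for $n\in\mathbb N^{K'}$.

By the last part of Lemma 3, $L^n_W1(x)$ depends only on $r(x)$, up to a factor bounded independently of $n$. So the radii in (A1) and (A3) are the $\rho_i$. A cell with colour set $K'$ is therefore admissible exactly when $\rho_i=1$ on $K'$ and $\rho_j<1$ off $K'$. This means $K'=K$. ∎

## 6. Proof of Theorem B

Since $\varphi_{a,\chi}=\varphi_{a,1}\circ\gamma_z$, we may take $\chi=1$. Let $\mathcal R$ be the orbit equivalence relation on $(O,\mu_a)$. As in [7, §5], we first identify $M$ with the Feldman–Moore algebra $W^*(\mathcal R)$ [14].

This algebra acts on $\int^\oplus\ell^2(\mathcal Rx)\,d\mu_a(x)$, with cyclic vector $\Omega=\int^\oplus\delta_x\,d\mu_a(x)$. Consider the representation
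$$\Pi=\int^\oplus\pi|_{\ell^2(\mathcal Rx)}\,d\mu_a(x).$$
Its range is generated by $C(W)$ and the partial isometries of the maps $x\mapsto\lambda x$, and these maps generate $\mathcal R$. Hence $\Pi(\mathcal T)''=W^*(\mathcal R)$. By (3), $\Omega$ implements $\varphi_{a,1}$, so $M\cong W^*(\mathcal R)$. This factor is injective because $\mathcal T$ is nuclear [15, §8].

If $X$ is finite, then $O$ is a single orbit by Lemma 1(1), and $M\cong B(\ell^2(O))$.

Now let $X$ be infinite, so that $K\neq\emptyset$. It suffices to find the type of the corner $W^*(\mathcal R|_X,\nu)$. Call $t\in\mathbb R$ an *essential value* if the following holds for every non-null $A\subset X$ and every $\varepsilon>0$: some partial isomorphism in $\mathcal R$ between non-null subsets of $A$ has logarithmic Radon–Nikodym derivative within $\varepsilon$ of $-t$.

The essential values form a closed group $\mathcal E$ that depends only on the measure class. The group $\exp\mathcal E$ is the nonzero part of Connes' invariant $S$; see [14, Part I, and Part II, Proposition 2.11]. So it is enough to prove $\mathcal E=H\neq0$.

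**Step 1: $H\subset\mathcal E$.** Let $\eta\in v\Gamma v$ with $d(\eta)\ge u$, let $\nu(A)>0$, and choose $N$ with $2\omega(N)<\varepsilon$.

By Lemma 4(2), we can choose $\lambda\in\Gamma v$ so that $B=\{x\in[v]:\lambda x\notin A\}$ has arbitrarily small measure. By (2), the measure of $\{x\in[v]:\eta x\in B\}$ is at most a fixed multiple of $\nu(B)$. So for suitable $\lambda$ the set
$$E=\{x\in[\eta^N]:\ \lambda x\in A,\ \lambda\eta x\in A\}$$
is non-null.

The map $\lambda x\mapsto\lambda\eta x$ $(x\in E)$ has derivative $\exp\big(c(\lambda,x)-c(\lambda\eta,x)\big)$. Since $\eta x\equiv_Nx\equiv_N\eta^\infty$,
$$|c(\lambda\eta,x)-c(\lambda,x)-\ell(\eta)|\le|c(\lambda,\eta x)-c(\lambda,x)|+|c(\eta,x)-c(\eta,\eta^\infty)|<\varepsilon .$$
Thus $\ell(\eta)\in\mathcal E$.

**Step 2: $\mathcal E\subset H$.** Fix a cycle $\eta\in v_0\Gamma v_0$ with $d(\eta)\ge u$. For $\xi\in v_0\Gamma v$ and $x\in[v]$ put
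$$b^\xi(x)=\lim_{N\to\infty}\big(c(\eta^N\xi,x)-N\ell(\eta)\big).$$
The terms with indices $N+l$ and $N$ differ by $c(\eta^l,\eta^N\xi x)-c(\eta^l,\eta^\infty)$, which has modulus at most $\omega(N)$. So the limit is uniform, and $b^\xi$ is continuous.

Let $x=\zeta\eta^\infty$ with $\zeta\in v\Gamma v_0$. The cycle $\kappa_N=\zeta\eta^N\xi$ satisfies $\kappa_N^\infty\equiv_Nx$. Therefore
$$\ell(\kappa_N)-N\ell(\eta)=c(\zeta,\eta^N\xi x)+c(\eta^N\xi,x)-N\ell(\eta)+O(\omega(N))\ \longrightarrow\ c(\zeta,\eta^\infty)+b^\xi(x).$$
The limit lies in the closed group $H$. Hence $b^\xi(x)-b^{\xi'}(x)\in H$ for all $\xi,\xi'\in v_0\Gamma v$. Such points $x$ are dense in $[v]$, so this holds on all of $[v]$.

Choose $\xi_v\in v_0\Gamma v$ for each $v\in C$, and define $b=b^{\xi_v}$ on $[v]$. For $\lambda\in\Gamma$ and $x\in[s(\lambda)]$, identity (1) gives
$$c(\lambda,x)+b(\lambda x)-b(x)=b^{\xi_{r(\lambda)}\lambda}(x)-b^{\xi_{s(\lambda)}}(x)\in H.$$
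The left side is minus the logarithmic derivative of $x\mapsto\lambda x$ for the equivalent finite measure $\nu'=e^{-b}\nu$. So the Radon–Nikodym cocycle of $\nu'$ takes values in $\exp H$, and $\mathcal E\subset H$.

**Step 3: $H\ne0$.** If $H=0$, then
$$\nu'[\lambda]=\nu'[s(\lambda)]\ge\min_{v\in C}\nu'[v]>0\qquad(\lambda\in\Gamma).$$
Then $|\Gamma^{Nu}|$ is bounded in $N$, so $X$ is finite, a contradiction. ∎

## 7. Proof of Theorem C

A *reversible cellular automaton* is a shift-commuting homeomorphism $F$ of $S^{\mathbb Z}$, where $S$ is a finite set. It is specified by a local rule. We may assume $|S|\ge2$. We use the following result.

**Theorem (Kari–Ollinger [16]).** *It is undecidable whether a given one-dimensional reversible cellular automaton $F$ satisfies $F^p=\mathrm{id}$ for some $p\ge1$.*

Let $\Sigma$ be a finite set and $\theta$ a permutation of $\Sigma^2$. Let $\theta^{\rm ev}$ act on $\Sigma^{\mathbb Z}$ by applying $\theta$ to all pairs of sites $(2i,2i+1)$. Let $\theta^{\rm od}$ apply it to all pairs $(2i-1,2i)$. Put $T_\theta=\theta^{\rm od}\theta^{\rm ev}$.

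Let $\Lambda_\theta$ be the one-vertex $2$-graph with blue edges $\mathsf e_a$ and red edges $\mathsf f_a$ $(a\in\Sigma)$, and with relations
$$\mathsf e_a\mathsf f_b=\mathsf f_{b'}\mathsf e_{a'}\qquad\text{when }\theta(a,b)=(b',a').$$
Every permutation $\theta$ defines a $2$-graph in this way [17, §6].

**Lemma 6.** *If $|\Sigma|\geq 2$, then $\operatorname{Per}\Lambda_\theta=\{(p,-p):p\in\mathbb Z,\ T_\theta^{\,p}=\mathrm{id}\}$.*

*Proof.* A *two-sided path* is a degree-preserving functor $x$ from $\{(m,n)\in\mathbb Z^2\times\mathbb Z^2:m\le n\}$ to $\Lambda_\theta$. By unique factorisation, two-sided paths correspond bijectively to sequences $w\in\Sigma^{\mathbb Z}$, read along a staircase:

* $w_{2i}$ labels the blue edge $x((i,i),(i+1,i))$;
* $w_{2i+1}$ labels the red edge $x((i+1,i),(i+1,i+1))$.

In $\theta^{\rm ev}w$, the sites $2i-1$ and $2i$ label the blue edge $x((i-1,i),(i,i))$ and the red edge $x((i,i),(i,i+1))$. In $T_\theta w$ they therefore label the red edge $x((i-1,i),(i-1,i+1))$ and the blue edge $x((i-1,i+1),(i,i+1))$. So $T_\theta$ is translation of $x$ by $(-1,1)$.

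Every one-sided infinite path extends to a two-sided path, and every translate of a two-sided path restricts to a one-sided path. Hence $\sigma^m=\sigma^n$ on $\Lambda_\theta^\infty$ exactly when translation by $m-n$ fixes all two-sided paths.

Finally, $\sigma^m$ is $|\Sigma|^{m_1+m_2}$-to-one. So $\sigma^m=\sigma^n$ forces $m-n\in\mathbb Z(1,-1)$. ∎

**Lemma 7.** *From $F$ one can compute $\Sigma$, with $|\Sigma|\ge2$, and $\theta$ such that, for every $p$,*
$$T_\theta^{\,p}=\mathrm{id}\iff F^p=\mathrm{id}.$$

*Proof.* We first write $F\times F^{-1}$ as two layers of block permutations. Such representations go back to Kari [18]; we use the conjugated swaps of Arrighi, Nesme and Werner [19].

Find a local rule for $F^{-1}$ by exhaustive search, and let $R\ge1$ be a radius for both $F$ and $F^{-1}$. On $(S\times S)^{\mathbb Z}=S^{\mathbb Z}\times S^{\mathbb Z}$, let $\mathsf s_i$ swap the two tracks at site $i$, and let $\mathsf s$ swap them everywhere. Put
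$$\tilde F=F\times\mathrm{id},\qquad\kappa_i=\tilde F^{-1}\mathsf s_i\tilde F.$$
The $\kappa_i$ commute. Each $\kappa_i$ changes only sites in $[i-R,i+R]$, and the new values depend only on sites in $[i-3R,i+3R]$. So $\kappa_i$ is a permutation of the contents of the latter window.

Group the sites into blocks $I_l=[6Rl,6R(l+1))$. This identifies $(S\times S)^{\mathbb Z}$ with $Q^{\mathbb Z}$, where $Q=(S\times S)^{6R}$. The product $\prod_{i-3R\in I_l}\kappa_i$ acts on the blocks $l$ and $l+1$ by a computable permutation $g$ of $Q^2$, which does not depend on $l$. Since the $\kappa_i$ commute, taking pointwise limits of finite products gives
$$g^{\rm od}g^{\rm ev}=\prod_{i\in\mathbb Z}\kappa_i=\tilde F^{-1}\mathsf s\tilde F:\ (x,y)\mapsto(F^{-1}y,Fx).$$
Let $h$ be $g$ followed by the swap of the two tracks on both blocks. Then
$$h^{\rm od}g^{\rm ev}=F\times F^{-1}.$$

We now merge $g$ and $h$ into one permutation without changing the order. Put $\Sigma=Q\times Q$ and define
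$$\theta\big((x_0,y_0),(x_1,y_1)\big)=\big((y_0',x_0'),(y_1',x_1')\big),$$
where $(x'_0,x'_1)=g(x_0,x_1)$ and $(y'_0,y'_1)=h(y_0,y_1)$. On $\Sigma^{\mathbb Z}=Q^{\mathbb Z}\times Q^{\mathbb Z}$ we have $\theta^{\rm ev}(x,y)=(h^{\rm ev}y,g^{\rm ev}x)$, and likewise for $\theta^{\rm od}$. Thus
$$T_\theta=(h^{\rm od}g^{\rm ev})\times(g^{\rm od}h^{\rm ev}).$$
The second factor is conjugate by the shift to $g^{\rm ev}h^{\rm od}$, which is conjugate to $h^{\rm od}g^{\rm ev}$. So both factors are conjugate to $F\times F^{-1}$, and the lemma follows. ∎

**Proof of Theorem C.** By Lemmas 6 and 7, from $F$ we can compute a one-vertex $2$-graph $\Lambda_\theta$ with
$$\operatorname{Per}\Lambda_\theta=\{(p,-p):F^p=\mathrm{id}\}.$$
For a strongly connected finite $k$-graph, aperiodicity, triviality of $\operatorname{Per}$ and simplicity of the $C^*$-algebra are equivalent [2]. So part 1 follows from the Kari–Ollinger theorem.

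For part 2, let $\Lambda$ be the product of $\Lambda_\theta$ with the $1$-graph that has one vertex and two loops. Put $n=|\Sigma|$ and $\mathbf r=(\ln n,\ln n,\ln3)$. Then $(\rho_1,\rho_2,\rho_3)=(1,1,2/3)$ and $\Lambda_{\{1,2\}}=\Lambda_\theta$. By the Corollary, the KMS$_1$ state is unique exactly when $\operatorname{Per}\Lambda_\theta=0$. This holds exactly when $F$ has infinite order.

Finally, for each fixed $p$ one can decide from the local rule whether $F^p=\mathrm{id}$. A computable bound on the least period would therefore decide whether $F$ has finite order. ∎
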